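\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,22cm}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{stat}{Statement}[section]

\newcommand{\M}{\mathsf{M}}
\newcommand{\bM}{\overline{\mathsf{M}}}
\newcommand{\bK}{\overline{K}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\aop}{\boldsymbol{a}}
\DeclareMathOperator{\End}{End}
\newcommand{\prf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{``Five-legs'' and Simplex Equations:\\ Solutions without Layers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sergeev's ``pentagonal algebra'' is meant to give solutions of the four-simplex equation whose lattice does not fall into layers. We show that his $q$-oscillator and dilogarithmic solutions fall into two-dimensional layers. We then construct solutions of the same equations, and of the $D$-simplex equation for every $D$, which have no layers. The corresponding models have commuting transfer matrices. For a generic member of an explicit family we find the complete spectrum, and prove that the transfer matrix is not a tensor product in any basis and that every non-scalar conserved operator involves all sites. The intertwiners in our solutions are not invertible.
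\end{abstract}

\tableofcontents

\section{Introduction}

The $D$-simplex equation was introduced by Bazhanov and Stroganov \cite{BS} as a local reason for the commutativity of transfer matrices on a $D$-dimensional lattice. For $D\geq 4$ the difficulty is to find a solution which is interacting and which uses all $D$ dimensions.

Kashaev and Sergeev \cite{KS} solved the $4$-simplex equation by means of the pentagon equation, but their lattice is a disjoint union of three-dimensional layers. In order to couple the layers, Sergeev \cite{Se} introduced two tensors $\M$ and $\bM$, the ``Five-legs''. He gave equations for them which imply the $4$-simplex equation, and solved these equations with $q$-oscillators and quantum dilogarithms. The nature of the resulting four-dimensional theory was left open. The passage from polygon equations to simplex equations is known in every dimension by the work of Dimakis and M\"uller-Hoissen \cite{DMH} and of Mihalache and Mochida \cite{MM}. Linear solutions, which correspond to free fields, can be found in \cite{DK}, and birational extensions of tetrahedron maps in \cite{KR}.

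We first answer Sergeev's question: his principal solution describes three independent stacks of planar models. Our main result is that his equations also have solutions whose lattice model is neither layered nor free, and that the $D$-simplex equation has such solutions for every $D$. We use two tests.
\begin{itemize}
\item[(A)] The transfer matrix is not similar to a tensor product of two smaller matrices.
\item[(B)] An operator which commutes with the whole family of transfer matrices, and acts trivially at one site, is a scalar.
\end{itemize}
Test (A) excludes a product over layers or over free modes. Test (B) excludes spins conserved along lines, and in particular the diagonal solutions. We do not know an earlier solution with $D\geq4$ passing both tests.

The algebraic mechanism is a linear version of the abelian property of sandpiles and abelian networks, due to Dhar \cite{Dh1,Dh2} and Diaconis and Fulton \cite{DF}, see also \cite{BL}. Polynomial equations for the spectra of such networks appear in \cite{Dh2}, and factorised eigenvectors in \cite{AR}. What we add is the solution of the simplex and ``Five-leg'' equations, the functional relation for periodic transfer matrices, and the proof of (A) and (B). The limitations of the result are stated in the last section.

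Section 2 recalls the equations and factorises Sergeev's solution. Sections 3 and 4 solve the $D$-simplex equation and the ``Five-leg'' equations. Section 5 treats the transfer matrices. Section 6 contains the $q$-oscillator and cyclic examples, and Section 7 contains the example without layers.

\section{Preliminaries: simplex equation, ``Five-legs'' and layers}

Take a vector space $V_{pr}=V_{rp}$ for each pair $1\leq p<r\leq D+1$. Let $R^{(p)}$ act in the product of the $D$ spaces $V_{pr}$, $r\neq p$, ordered by $r$. The $D$-simplex equation is
\begin{equation}\label{simplex}
R^{(D+1)}\cdots R^{(2)}R^{(1)}\;=\;R^{(1)}R^{(2)}\cdots R^{(D+1)}\;.
\end{equation}
One regards $V_{12}$ as the quantum space, $R^{(1)}$ and $R^{(2)}$ as the vertices of two transfer matrices, and the remaining operators as intertwiners.

Sergeev's primary equation is
\begin{equation}\label{hex}
\sum_{b_1,b_2,b_3}
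\M_{a_1,a_2,a_3}^{b_1,b_2}\,\M_{b_1,a_4,a_5}^{c_1,b_3}\,\M_{b_2,b_3,a_6}^{c_2,c_3}
\;=\;
\sum_{b_1,b_2,b_3}
\M_{a_3,a_5,a_6}^{b_2,b_3}\,\M_{a_2,a_4,b_3}^{b_1,c_3}\,\M_{a_1,b_1,b_2}^{c_1,c_2}\;.
\end{equation}
It is also imposed with $\bM^{a,b,c}_{d,e}$ in place of $\M_{a,b,c}^{d,e}$. His auxiliary equation is
\begin{equation}\label{mix}
\begin{aligned}
&\sum
\bM_{c_1,c_2}^{b_1,b_2,b_3}\,\M_{b_1,i_1,i_2}^{j_1,j_2}\,
\bM_{j_1,i_3}^{a_1,l_1,j_3}\,\M_{b_2,l_1,i_4}^{k_1,j_4}\,
\bM_{j_2,j_4}^{a_2,k_2,l_4}\,\M_{b_3,j_3,l_4}^{k_3,k_4}\\
&\quad=\;\sum
\M_{b_1,b_2,b_3}^{a_1,a_2}\,\bM_{i_2,i_4}^{b_3,j_2,j_4}\,
\M_{c_2,i_3,j_4}^{j_3,l_4}\,\bM_{i_1,l_4}^{b_2,j_1,k_4}\,
\M_{c_1,j_1,j_2}^{l_1,k_2}\,\bM_{l_1,j_3}^{b_1,k_1,k_3}\;,
\end{aligned}
\end{equation}
with summation over all $b$, $j$ and $l$. By \cite[Statement 4.1]{Se}, these three equations imply the $4$-simplex equation for
\begin{equation}\label{RMM}
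R_{i_0,i_1,i_2,i_3}^{k_0,k_1,k_2,k_3}\;=\;\sum_a \M_{a,i_1,i_3}^{k_0,k_2}\,\bM^{a,k_1,k_3}_{i_0,i_2}\;.
\end{equation}
Lower indices are inputs. The lattice model has a copy of $R$ at each $x\in\Z^4$, with $k_j(x)=i_j(x+\ee_j)$.

In the principal solution \cite[Statements 7.3 and 7.4]{Se} every index is a pair, $a=(a',a'')$, and
\begin{equation}\label{old}
\M_{a,b,c}^{d,e}=\Phi_{a',b'}^{d'}\,\Phi_{b'',c''}^{e''}\,\Lambda_{a'',c'}^{d'',e'}\;,\qquad
\bM^{a,b,c}_{d,e}=\overline\Psi^{a',b'}_{d'}\,\overline\Phi^{b'',c''}_{e''}\,\delta_{a'',d''}\,\delta_{c',e'}\;.
\end{equation}
Here $\Phi_{a,b}^c=\delta_{a+b,c}$, while $\Lambda,\overline\Phi,\overline\Psi$ are made of $q$-factorials or of quantum dilogarithms.

\begin{stat}\label{planar}
For all values of the spectral parameters, the lattice model defined by (\ref{RMM}) and (\ref{old}) is a disjoint union of two-dimensional models.
\end{stat}
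\prf Substitution gives
\begin{equation}
R\;=\;\Bigl(\sum_{a'}\Phi_{a',i_1'}^{k_0'}\,\overline\Psi^{a',k_1'}_{i_0'}\Bigr)\,
\Bigl(\Phi_{i_1'',i_3''}^{k_2''}\,\overline\Phi^{k_1'',k_3''}_{i_2''}\Bigr)\,
\Bigl(\Lambda_{i_0'',i_3'}^{k_0'',k_2'}\,\delta_{i_2',k_3'}\Bigr)\;.
\end{equation}
The three brackets act in different tensor factors. The first one forms square lattices with periods $\ee_0,\ee_1$. In the second one, $\Phi$ at $x$ is joined only to $\overline\Phi$ at $x-\ee_1$, $x+\ee_2$ and $x-\ee_3$. This gives honeycomb lattices with periods $\ee_1+\ee_2$, $\ee_2+\ee_3$. The third one forms square lattices with periods $\ee_0$, $\ee_2+\ee_3$. \eop

\section{The generalisation: a vertex in any dimension}

The property of $\Lambda$ which we keep is its compatibility with $\Phi$: two parallel lines may be merged before or after they cross a third line. We impose this property on $D-1$ lines simultaneously, without imposing it on each line separately.

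Let $H$ be a complex vector space, let $A_1,\dots,A_{D-1}$ be commutative unital algebras, and put $A=A_1\otimes\cdots\otimes A_{D-1}$. Let
\begin{equation}\label{rho}
\rho:\;A\;\to\;\End(H)\otimes A
\end{equation}
be a homomorphism of unital algebras. The algebra on the right acts on $H\otimes A$. For $f\in A$ define the vertex $L_f$ in $H\otimes A$, and define the merging operators $E_j$ in $A_j\otimes A_j$:
\begin{equation}\label{L}
L_f(h\otimes v)\;=\;\rho(fv)\,(h\otimes 1)\;,\qquad E_j(v\otimes w)\;=\;vw\otimes 1\;.
\end{equation}
The element $f$ is the spectral parameter. Choose $V_{12}=H$ and $V_{1,j+2}=V_{2,j+2}=A_j$, and let all other $V_{pr}$ be one-dimensional.

\begin{stat}\label{sol}
For every $D\geq2$ and every $\rho$, the operators $R^{(1)}=R^{(2)}=L_1$ and $R^{(j+2)}=E_j$ satisfy (\ref{simplex}). More generally, with $E=E_1\cdots E_{D-1}$,
\begin{equation}\label{ELL}
E\;L^{(2)}_g\,L^{(1)}_f\;=\;L^{(1)}_{fg}\,L^{(2)}_1\;E\;.
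\end{equation}
Conversely, let $\dim H<\infty$. An operator $R^{(1)}=R^{(2)}$ which fixes each vector $h\otimes1$ and satisfies (\ref{simplex}) with these intertwiners equals $L_1$ for some $\rho$.
\end{stat}
\prf Apply (\ref{ELL}) to $h\otimes v\otimes w\in H\otimes A\otimes A$. Since $A$ is commutative, the left hand side gives $\bigl(\rho(gw)\rho(fv)(h\otimes1)\bigr)\otimes1$. Since $\rho(1)=1$, the right hand side gives $\bigl(\rho(fgvw)(h\otimes1)\bigr)\otimes1$. These are equal. For the converse, (\ref{L}) with $f=1$ defines a linear map $\rho$ with $\rho(1)=1$. The same calculation turns (\ref{simplex}) into $\rho(w)\rho(v)=\rho(vw)$. \eop

\textbf{Remark 1.} As in \cite{Se}, the spectral parameters combine when lines merge. They can also be absorbed in the states. Adjoin a variable $s$ to $A_1$ and put $\rho(s)=\rho(f)s$. Then the new $L_1$ acts on $H\otimes As^m$ as $L_{f^m}$.

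\medskip

\textbf{Remark 2.} Any vertex solves (\ref{simplex}) if the intertwiners are permutations, and this has no consequences. The merging intertwiners do have consequences, see Section 5.

\section{Equations for the ``Five-legs''}

Now let $D=4$. Let $A_0,\dots,A_3$ be polynomial algebras. We write $u_j$ for the finite list of variables of $A_j$, and label the monomials $u_j^a$ by multi-indices. Take two unital homomorphisms
\begin{equation}\label{kappa}
\begin{aligned}
\kappa&:A_1\otimes A_3\to\End(H)\otimes A_0\otimes A_2\;,&
\kappa(u_1^bu_3^c)&=\sum_{a,e}K_{b,c}^{a,e}\,u_0^au_2^e\;,\\
\overline\kappa&:A_0\otimes A_2\to\End(H)\otimes A_1\otimes A_3\;,&
\overline\kappa(u_0^au_2^e)&=\sum_{b,c}\bK_{a,e}^{b,c}\,u_1^bu_3^c\;,
\end{aligned}
\end{equation}
and assume that every $K$ commutes with every $\bK$. A coefficient is zero if one of its indices has a negative component. The homomorphism property reads
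\begin{equation}\label{conv}
K_{0,0}^{a,e}=\delta_{a,0}\,\delta_{e,0}\;,\qquad
\sum_{a',e'}K_{b,c}^{a-a',e-e'}K_{b',c'}^{a',e'}=K_{b+b',c+c'}^{a,e}\;,
\end{equation}
and similarly for $\bK$.

We define six pairs of ``Five-legs'', numbered by $p=0,\dots,5$. The legs $a,d,b,e,c$ of pair $p$ carry the spaces $V_{pr}$, $r\neq p$, in increasing order of $r$. The spaces with $p,r\geq1$ are those of Section 3, and
\begin{equation}
V_{01}=V_{02}=H\otimes A_0\;,\qquad V_{0,j+2}=A_j\quad(j=1,2,3)\;.
\end{equation}
For $p=0,1,2$ the space $H$ occurs on the legs $a$ and $d$. We suppress its indices and write the matrix elements as operators in $H$, acting from the lower leg to the upper one. The definitions are
\begin{equation}\label{legs}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc}
 & p=0 & p=1,2 & p=3,4,5\\ \hline
\M_{a,b,c}^{d,e} & K_{b,c}^{a-d,e} & K_{b,c}^{a,e} & \delta_{a+b,d}\\
\bM^{a,b,c}_{d,e} & \;\delta_{d,0}\,\bK_{a,e}^{b,c}\; & \;\bK_{a,e}^{b,c}\; & \;\delta_{a,d}\,\delta_{b,0}
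\end{array}
\end{equation}
Number the factors of (\ref{hex}), as written, by $0,2,4$ on the left and $5,3,1$ on the right. Number those of (\ref{mix}) by $0,1,2,3,4,5$ on the left and $0,5,4,3,2,1$ on the right. We call these numbers the places.

\begin{stat}\label{five}
With pair $p$ at place $p$, equation (\ref{hex}) holds for $\M$ and for $\bM$, and (\ref{mix}) holds. Formula (\ref{RMM}) for $p=1,\dots,5$ gives the operators of Statement \ref{sol}, with
\begin{equation}\label{comp}
\rho(u_2)=\overline\kappa(u_2)\;,\qquad
\rho(u_j)=\kappa(u_j)\big|_{u_0=\overline\kappa(u_0)}\quad(j=1,3)\;.
\end{equation}
\end{stat}
\prf All sums below are finite. For $\M$, equation (\ref{hex}) becomes
\begin{equation}
\sum_{b_1,\;b_2+b_3=c_2}K_{a_2,a_3}^{a_1-b_1,b_2}\,K_{a_4,a_5}^{b_1,b_3}\;=\;K_{a_2+a_4,a_3+a_5}^{a_1,c_2}\;,
\end{equation}
which is (\ref{conv}) and holds for either order of the factors. For $\bM$, the left hand side forces $b_1=b_3=0$ and $b_2=c_2$, and both sides equal $\bK_{a_1,c_2}^{a_2,a_3}\,\delta_{a_4,0}\,\delta_{a_5,0}$.

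Since $K$ commutes with $\bK$, the left hand side of (\ref{mix}) is
\begin{equation}\label{left}
\begin{aligned}
&\delta_{c_1,0}\,\delta_{k_2,0}\sum_{b_1}K_{i_1,i_2}^{b_1,a_2}
\sum_{b_2,b_3}\bK_{a_1,i_3}^{k_1-b_2,k_3-b_3}\,\bK_{b_1,c_2}^{b_2,b_3}\\
&\qquad=\;\delta_{c_1,0}\,\delta_{k_2,0}\sum_{b_1}K_{i_1,i_2}^{b_1,a_2}\,\bK_{a_1+b_1,c_2+i_3}^{k_1,k_3}\;.
\end{aligned}
\end{equation}
On the right hand side, the places $5,4,3$ force $b_2=i_1$, $b_3=i_2$, $j_1=j_2=0$ and $j_3=c_2+i_3$. Place $2$ then gives $K_{0,0}^{c_1,k_2}=\delta_{c_1,0}\delta_{k_2,0}$. The places $0$ and $1$ give $\sum_{b_1}K_{i_1,i_2}^{b_1-a_1,a_2}\bK_{b_1,c_2+i_3}^{k_1,k_3}$. After a shift of $b_1$ this is (\ref{left}).

For $p=1,2$ formula (\ref{RMM}) gives $\sum_aK_{i_1,i_3}^{a,k_2}\bK_{a,i_2}^{k_1,k_3}$. This is the coefficient of $u_1^{k_1}u_2^{k_2}u_3^{k_3}$ in $\rho(u_1^{i_1}u_2^{i_2}u_3^{i_3})$. For $p=3,4,5$ it gives $\delta_{i_0+i_1,k_0}\delta_{k_1,0}$, which is $E_{p-2}$. \eop

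A spectral parameter $f\in A_1\otimes A_3$ is introduced by expanding $\kappa(fu_1^bu_3^c)$ in (\ref{kappa}). The same proof works if in (\ref{hex}) the tensors $\M$ at places $0,2,1$ carry $f,g,fg$, and in (\ref{mix}) those at places $1,0,2$ carry $f,f,1$.

The six pairs can be combined into one.

\begin{stat}\label{const}
On $V=\bigoplus_{0\leq p<r\leq5}V_{pr}$ let $\M$ and $\bM$ be the sums of the six blocks (\ref{legs}), each extended by zero. This single pair satisfies both equations (\ref{hex}) and equation (\ref{mix}). Its $R$-matrix (\ref{RMM}) preserves $V_{12}\otimes V_{13}\otimes V_{14}\otimes V_{15}$ and acts there as $L_1$.
\end{stat}
\prf Label block $p$ by the word $012345$ with $p$ deleted, and $V_{pr}$ by this word with $p$ and $r$ deleted. The legs $a,d,b,e,c$ of a block are then obtained by deleting the first, \dots, fifth letter of its word.

Consider a non-zero term on either side of one of the equations. Write the word of the block at place $p$ as $(x^p_i)_{i\neq p}$. A summation index joining the places $p$ and $r$ forces $x_i^p=x_i^r$ for $i\neq p,r$. The summation indices form a triangle in (\ref{hex}) and the complete bipartite graph on $3+3$ vertices in (\ref{mix}). Both graphs stay connected when a vertex is removed, so $x_i^p=x_i$ does not depend on $p$. Any two letters $x_i,x_{i+1}$ occur in a common word. Hence $x_0<\dots<x_5$, that is, $x_i=i$. Thus place $p$ holds block $p$, and Statement \ref{five} applies.

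Finally, if the inputs of (\ref{RMM}) lie in the stated subspace, only block $1$ contributes to each factor. \eop

\section{Equation for the transfer matrices}

We return to an arbitrary $D$ and from now on write $d=D-1$. Let the $A_j$ be polynomial algebras in finitely many variables. Let $\Gamma$ be the torus $(\Z/\ell\Z)^d$ or a box in $\Z^d$, with edges $x\to x+\ee_j$. Put $\mathcal H=\bigotimes_{x\in\Gamma}H$, and write $X(x)$ for $X\in\End(H)$ acting at the site $x$.

On each edge of direction $j$ which ends in $\Gamma$ put a copy of the variables of $A_j$. Let $t$ denote all these copies. Define a homomorphism
\begin{equation}
\Theta:\;\C[t]\;\to\;\End(\mathcal H)[\varepsilon][t]\;,\qquad \Theta(F)=\sum_m\Theta_m(F)\,t^m\;,
\end{equation}
as follows. A variable on an edge entering $x$ goes to its image under $\rho$. In this image the coefficients act at $x$, and each variable is replaced by $\varepsilon$ times its copy on the edge leaving $x$. Variables on edges which leave the box are replaced by fixed numbers. The images commute: for the same $x$ because $\rho$ is a homomorphism, and for different $x$ because they act at different sites. The coefficient $\Theta_m(F)$ is divisible by $\varepsilon^{|m|}$.

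The transfer matrix is the formal series in $\varepsilon$
\begin{equation}\label{T}
T(F)\;=\;\sum_m\Theta_m(Ft^m)\;.
\end{equation}
Let $F=\prod_xf_x$, where $f_x\in A$ is written in the variables entering $x$. Then (\ref{T}) is the usual contraction of the vertices $L_{f_x}$: the multi-index $m$ lists the states of the edges, and $\varepsilon$ is a fugacity. Note that $T(1)=1+O(\varepsilon)$.

\begin{stat}\label{fusion}
For all $F,G\in\C[t]$,
\begin{equation}\label{TT}
T(F)\,T(1)^{-1}\,T(G)\;=\;T(FG)\;.
\end{equation}
Hence $\TT(F)=T(1)^{-1}T(F)$ is multiplicative in $F$, and all $\TT(F)$ commute. For a box the sum (\ref{T}) is finite and $\TT(F)=T(F)$.
\end{stat}
\prf Take the coefficient of $t^k$ in $\Theta(FGt^k)=\Theta(Ft^k)\Theta(G)$ and sum over $k$:
\begin{equation}\label{ward}
T(FG)=\sum_m\sum_{k\geq m}\Theta_{k-m}(Ft^mt^{k-m})\,\Theta_m(G)=\sum_mT(Ft^m)\,\Theta_m(G)\;.
\end{equation}
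Fix $F$ and put $W(G)=T(FG)-T(F)T(1)^{-1}T(G)$. Then $W(1)=0$, and (\ref{ward}), used for $F$ and for $1$, gives
\begin{equation}
W(G)\;=\;\sum_{m\neq0}W(t^m)\,\Theta_m(G)\;.
\end{equation}
If all values of $W$ are divisible by $\varepsilon^r$, they are therefore divisible by $\varepsilon^{r+1}$. So $W=0$.

In a box, order the sites by the sum of their coordinates. In a non-zero term of (\ref{T}), the degrees on the edges leaving a site are bounded in terms of $F$ and the degrees entering it. By induction the sum is finite. If $F=1$, then $\rho(1)=1$ shows by the same induction that all degrees vanish. Thus $T(1)=1$. \eop

\section{Example 1: $q$-oscillator and cyclic vertices}

Take $A_j=\C[u_j]$ and arbitrary operators $X_0,\dots,X_d$ in $H$. Put
\begin{equation}\label{lin}
\rho(u_1)=\dots=\rho(u_d)\;=\;X_0+X_1u_1+\dots+X_du_d\;.
\end{equation}
The images coincide, so they commute and $\rho$ is a homomorphism. An incoming particle is either absorbed, with weight $X_0$, or sent in direction $j$, with weight $X_j$.

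Suppose $X_iX_j=q^2X_jX_i$ for $i<j$. By the $q$-multinomial theorem,
\begin{equation}\label{qL}
(L_1)_{i_1,\dots,i_d}^{k_1,\dots,k_d}\;=\;
\frac{(q^2;q^2)_{i_1+\dots+i_d}}{(q^2;q^2)_{k_0}\cdots(q^2;q^2)_{k_d}}\;X_d^{k_d}\cdots X_0^{k_0}\;,\qquad
k_0=\sum_{j=1}^d(i_j-k_j)\;,
\end{equation}
and the element is zero if $k_0<0$. Let $Q|a\rangle=q^{2a}|a\rangle$ and $\partial|a\rangle=(1-q^{2a})|a-1\rangle$ in the Fock space. The relations hold in $d$ copies of this space for
\begin{equation}
X_j=Q^{\otimes j}\otimes\partial\otimes1^{\otimes(d-j-1)}\quad(j<d)\;,\qquad X_d=Q^{\otimes d}\;.
\end{equation}
For $d=1$, formula (\ref{qL}) is Sergeev's $q$-oscillator $\Lambda$.

Next, let $q^2$ be a primitive $N$-th root of unity, and let the $X_j^N$ be scalars with sum $1$. The $N$-th power of (\ref{lin}) is $X_0^N+\sum_{j\geq1}X_j^Nu_j^N$, so $\rho$ descends to $A_j=\C[u_j]/(u_j^N-1)$. This gives finite-state solutions of (\ref{simplex}). For $D=4$ and $N=2$ one may take $X_0=0$ and $X_j=c_j\sigma_j$, with the Pauli matrices and $c_1^2+c_2^2+c_3^2=1$. The vertex is then a $16\times16$ matrix.

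\section{Example 2: a vertex without layers}

\subsection{Part I}

Keep (\ref{lin}), but let the $X_j$ be $n\times n$ matrices with no relations between them. Fix $n\geq2$ and $\Gamma=(\Z/\ell\Z)^d$ with $\ell\geq2$. ``Generic'' means that $(X_0,\dots,X_d)$ lies outside a proper algebraic subset.

Apply (\ref{ward}) with $F=1$ and with $G$ the variable of an edge entering $x$. It shows that $\aop_x=\TT(G)$ depends only on $x$, and that
\begin{equation}\label{a}
\aop_x\;=\;X_0(x)+\varepsilon\sum_{j=1}^d\aop_{x+\ee_j}\,X_j(x)\;.
\end{equation}
This linear system has determinant $1$ at $\varepsilon=0$. So the $\aop_x$ are rational functions of $X_0,\varepsilon X_1,\dots,\varepsilon X_d$, and they commute by Statement \ref{fusion}. We set $\varepsilon=1$ unless it is written. The choice $f_x=1-z_xu_1$ gives the transfer matrices
\begin{equation}\label{Tz}
\TT(\{z_x\})\;=\;\prod_{x\in\Gamma}(1-z_x\aop_x)\;.
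\end{equation}
We write $\TT(z)$ when all $z_x=z$.

For $D=4$ the same transfer matrices come from the ``Five-legs''. Let $A_2=\C[u_2',u_2'']$, let $A_0,A_1,A_3$ have one variable each, and put
\begin{equation}\label{ex}
\begin{aligned}
&\kappa(u_1)=\kappa(u_3)=X_0+X_1u_0+X_2u_2'+X_3u_2''\;,\\
&\overline\kappa(u_0)=\overline\kappa(u_2')=u_1\;,\qquad\overline\kappa(u_2'')=u_3\;.
\end{aligned}
\end{equation}
The $\bK$ are scalars, so Section 4 applies. Define $\aop_x$ by the edge of direction $1$ or $3$ entering $x$. For the homomorphism (\ref{comp}), equation (\ref{ward}) gives
\begin{equation}
\aop_x=X_0(x)+\aop_{x+\ee_1}X_1(x)+\aop_{x+\ee_1+\ee_2}X_2(x)+\aop_{x+\ee_2+\ee_3}X_3(x)\;.
\end{equation}
The three shifts form a basis of $\Z^3$, so this is (\ref{a}) after a relabelling of the sites. Both statements below therefore hold for the ``Five-legs'' (\ref{legs}) defined by (\ref{ex}).

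\begin{stat}\label{spec}
For generic $X_j$, each $\aop_x$ is invertible and has simple spectrum. The equations
\begin{equation}\label{bethe}
\det\Bigl(\alpha_x-X_0-\sum_{j=1}^d\alpha_{x+\ee_j}X_j\Bigr)\;=\;0\;,\qquad x\in\Gamma\;,
\end{equation}
have exactly $n^{|\Gamma|}$ solutions, and these are the joint eigenvalues of the $\aop_x$. The left eigenvector for a solution is $\bigotimes_x\psi_x$, where $\psi_x$ is a left null vector of the matrix in (\ref{bethe}).
\end{stat}
\prf Invertibility and simplicity are Zariski open conditions, so one example suffices. Take $X_0=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ with distinct non-zero entries, and scalars $X_j=p_j$. Iterating (\ref{a}),
\begin{equation}
\aop_x=\sum_yG_{y-x}(p)\,X_0(y)\;,\qquad
G_y(p)=\sum_{m\geq0,\;m\equiv y\bmod\ell}\frac{|m|!}{m_1!\cdots m_d!}\;p^m\;.
\end{equation}
Different $G_y$ contain different monomials, so they are linearly independent. Hence the eigenvalues $\sum_yG_{y-x}(p)\lambda_{s_y}$, $s\in\{1,\dots,n\}^\Gamma$, are distinct and non-zero for generic $p$.

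Now take generic $X_j$. If $\psi\aop_x=\alpha_x\psi$ for all $x$, with $\psi\neq0$, then (\ref{a}) gives
\begin{equation}\label{sep}
\alpha_x\psi\;=\;\psi X_0(x)+\sum_j\alpha_{x+\ee_j}\,\psi X_j(x)\;,
\end{equation}
and (\ref{bethe}) follows. Conversely, if $\alpha$ solves (\ref{bethe}), then $\psi=\bigotimes_x\psi_x$ satisfies (\ref{sep}). The two families of row vectors $y_x=\alpha_x\psi$ and $y_x=\psi\aop_x$ then solve the same non-degenerate system $y_x=\psi X_0(x)+\sum_jy_{x+\ee_j}X_j(x)$. So they coincide. The count follows from simplicity. \eop

Equations (\ref{sep}) form a multiparameter eigenvalue problem, and product eigenvectors are the familiar feature of Atkinson's theory \cite{At}.

\subsection{Part II}

We can now prove the main property of the solution.

\begin{stat}\label{main}
For every $D=d+1\geq2$, all $n,\ell\geq2$ and generic $X_j$, the following holds.
\begin{itemize}
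\item[\rm(A)] For all but finitely many $z$, the matrix $\TT(z)$ is not similar to $B\otimes C$ with square matrices $B,C$ of sizes greater than one.
\item[\rm(B)] An operator which commutes with all the matrices (\ref{Tz}), and with all operators at one site, is a scalar.
\end{itemize}
\end{stat}
\noindent\textbf{Proof of (A).} The eigenvalues of $\TT(z)$ are the non-constant polynomials $P_\alpha(z)=\prod_x(1-z\alpha_x)$, where $\alpha$ runs over the solutions of (\ref{bethe}). Translations of $\Gamma$ permute these solutions. By Statement \ref{spec}, a solution is determined by its value at any one site. So $\alpha_x=\beta_y$ implies that $\beta$ is a translate of $\alpha$. Thus $P_\alpha$ and $P_\beta$ are equal if $\alpha,\beta$ are translates, and coprime otherwise.

Generically $1-\sum_{j\geq1}X_j$ is invertible, and then (\ref{bethe}) has a solution independent of $x$. Its polynomial occurs exactly once among the eigenvalues.

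Exclude the finitely many $z$ at which some $P_\alpha$ vanishes, or some non-zero polynomial $P_\alpha P_\beta-P_\gamma P_\delta$ vanishes. Then $\TT(z)$ has a simple eigenvalue. Moreover, by coprimality, a relation $\mu_1\mu_2=\mu_3\mu_4$ between its eigenvalues implies $\mu_1\in\{\mu_3,\mu_4\}$.

Suppose $\TT(z)$ is similar to $B\otimes C$. List the eigenvalues $b_i$ of $B$ and $c_k$ of $C$ with multiplicities, so that $b_1c_1$ is a simple eigenvalue. The relation $(b_1c_1)(b_2c_2)=(b_1c_2)(b_2c_1)$ shows that $b_1c_1$ equals $b_1c_2$ or $b_2c_1$. This contradicts its simplicity.

\medskip

\noindent\textbf{Proof of (B).} Fix the site $x$. We must show that the common commutant of all $\aop_y$ and of all operators at $x$ has dimension one. This is a Zariski open condition. We verify it for $X_0$ diagonal with distinct entries, $X_1,\dots,X_d$ with strictly positive entries, and small $\varepsilon\neq0$.

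At $\varepsilon=0$ the operators $\aop_y=X_0(y)$ have simple joint spectrum. So for small $\varepsilon$ their commutant is spanned by rank-one projectors $\Pi_s(\varepsilon)$, $s\in\{1,\dots,n\}^\Gamma$. These are analytic in $\varepsilon$ and become the diagonal matrix units at $\varepsilon=0$. If a non-scalar element of this commutant commutes with all operators at $x$, so do its spectral projectors. Such a projector is $\Omega=\sum_{s\in S}\Pi_s$ with $S$ proper and non-empty.

Suppose this happens for arbitrarily small $\varepsilon\neq0$. There are finitely many $S$, so by analyticity one $\Omega(\varepsilon)$ commutes with all operators at $x$ identically in $\varepsilon$. The diagonal operator $\omega=\Omega(0)$ is the indicator function of $S$.

Let $\delta(y)$ be the length of a shortest directed path from $y$ to $x$. We show by induction on $\delta(y)$ that $\omega(s)$ does not depend on $s_y$. This is clear for $y=x$. Let $\delta(y)=r\geq1$. The commutator of (\ref{a}) with $\Omega$ gives
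\begin{equation}
[\Omega,X_0(y)]+\varepsilon\sum_j\aop_{y+\ee_j}\,[\Omega,X_j(y)]\;=\;0\;.
\end{equation}
Choose an operator $Y$ at $x$ with $[Y,X_0(x)]\neq0$. It commutes with $\Omega$ and with all operators at $y$. Hence
\begin{equation}\label{double}
\sum_j\,[Y,\aop_{y+\ee_j}]\;[\Omega,X_j(y)]\;=\;0\;.
\end{equation}
Iteration of (\ref{a}) gives a sum over directed paths $y_0,\dots,y_m$ with steps $\ee_{j_1},\dots,\ee_{j_m}$:
\begin{equation}
\aop_{y_0}\;=\;\sum\varepsilon^m\,X_0(y_m)\,X_{j_m}(y_{m-1})\cdots X_{j_1}(y_0)\;.
\end{equation}
Only the paths visiting $x$ contribute to the commutator with $Y$. Such a path from $y+\ee_j$ has length at least $r-1$, and in the case of equality it is a shortest path ending at $x$. Therefore
\begin{equation}
[Y,\aop_{y+\ee_j}]\;=\;\varepsilon^{r-1}\,[Y,X_0(x)]\;W_j+O(\varepsilon^r)\;,
\end{equation}
where $W_j$ is the sum of the products $X_{j_m}(y_{m-1})\cdots X_{j_1}(y_0)$ over the paths of length $m=r-1$ from $y+\ee_j$ to $x$. An empty product is $1$ and an empty sum is $0$. The coefficient of $\varepsilon^{r-1}$ in (\ref{double}) is
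\begin{equation}
[Y,X_0(x)]\;\sum_jW_j\,[\omega,X_j(y)]\;=\;0\;.
\end{equation}
The first factor acts at $x$, and $W_j$ acts at the sites with $0<\delta<r$. By induction, $[\omega,X_j(y)]$ acts at the sites with $\delta\geq r$. Drop the first factor and take any diagonal matrix element on the sites with $0<\delta<r$. We obtain
\begin{equation}
\Bigl[\,\omega\,,\,\sum_jw_jX_j(y)\Bigr]\;=\;0\;,\qquad w_j\geq0\;.
\end{equation}
Here $w_j>0$ whenever $\delta(y+\ee_j)=r-1$, which holds for at least one $j$. So the diagonal operator $\omega$ commutes with a matrix at $y$ all of whose entries are positive. It follows that $\omega(s)$ does not depend on $s_y$.

Thus $\omega$ is constant, which contradicts the choice of $S$. \eop

\textbf{Remark 3.} The vertex can be made invertible. Add $\theta u_j$ to $\rho(u_j)$ in (\ref{lin}); the images still commute. The operator $L_1$ preserves the filtration by degree in $u$. On the graded piece of degree $m$ it is a polynomial in $\theta$ with leading term $\theta^m\cdot1$. So $L_1$ is bijective for all but countably many $\theta$. Define $\aop_x$ by the edges of direction $1$. For small $\theta$, the simplicity and invertibility of $\aop_x$, the existence of a translation invariant eigenline, and the rank condition in (B) all persist. Hence (A) and (B) remain true.

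\medskip

\textbf{Remark 4.} The normalising factor in $\TT$ is explicit. The theorem of Cartier and Foata \cite{CF} says that if entries from different rows of a square matrix $B$ commute, then the sum over $\nu$ of the coefficients of $s^\nu$ in $\prod_x(\sum_yB_{xy}s_y)^{\nu_x}$ is $\det(1-B)^{-1}$. Group the terms of $T(1)$ by the total degrees $\nu_x$ entering the sites. For (\ref{lin}) the operator $X_0$ does not contribute, by degree, and we get
\begin{equation}
T(1)^{-1}\;=\;\det\Bigl(\delta_{x,y}-\varepsilon\sum_jX_j(x)\,\delta_{x+\ee_j,y}\Bigr)_{x,y\in\Gamma}\;.
\end{equation}
This is a sum over families of vertex-disjoint loops with a sign for each loop, that is, a fermionic transfer matrix. On the torus it cannot be omitted. The coefficient of $\varepsilon^\ell$ in $[T(1),\aop_x]$ is $\sum_j\bigl[\prod_{y\in x+\Z\ee_j}X_j(y),X_0(x)\bigr]$, which is generically non-zero.

\section{Summary and concluding remarks}

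The $q$-oscillator and dilogarithmic ``Five-legs'' of \cite{Se} describe planar models. The same equations have the solutions (\ref{legs}), and the $D$-simplex equation has the solutions (\ref{L}) for every $D$. For polynomial algebras $A_j$, the transfer matrices commute on a box, and they commute on a torus after normalisation by $T(1)$. For generic matrices in (\ref{lin}) or (\ref{ex}), the spectrum is given completely by (\ref{bethe}), and the model passes the tests (A) and (B).

These solutions have limitations. The intertwiners $E_j$ are not invertible, and they differ from the vertex. The single $R$-matrix of Statement \ref{const} contains both as blocks and has a large kernel. The splitting weights $\overline\Phi,\overline\Psi$ of (\ref{old}) have no counterpart here, since our lines merge completely. Statement \ref{main} concerns generic finite matrices, and we do not claim it for the special operators of Section 6.

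The strongest natural statement would be the existence of one \emph{invertible} $R$-matrix, standing at all five places of the $4$-simplex equation, whose model passes (A) and (B). We have neither proved nor disproved it.

\end{document}
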